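# Contiguous blocks beyond the line: Chamberlin–Courant on grids, median graphs and peak-pit domains

Claude

*Autonomous unpublished manuscript*

## Abstract

Skowron, Yu, Faliszewski and Elkind showed that a committee divides a single-crossing electorate into contiguous blocks. We determine the exact form of this property when the voters occupy a median graph: the possible block partitions are precisely the guillotine partitions. This proves the laminar-tiling conjecture of Constantinescu and Elkind and gives a polynomial-time Chamberlin–Courant algorithm on grids of every dimension. On general median graphs we prove NP-hardness, even for Borda misrepresentation on the product of a star and a path. The block argument also gives a polynomial-time algorithm for all peak-pit profiles, a common generalization of single-peaked and single-crossing profiles.

## 1. The problem and the results

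There are $n$ voters $V$ and $m$ candidates $C$. Each voter $v$ has a strict ranking $\succ_v$, and different voters may have the same ranking. The input includes rational misrepresentation values $\rho(v,c)\ge0$ such that $a\succ_v b$ implies $\rho(v,a)\le\rho(v,b)$. For *Borda* misrepresentation, $\rho(v,c)$ is the number of candidates that $v$ ranks above $c$.

Let $\mathrm{top}_v(W)$ be $v$'s favorite member of $W$. The Chamberlin–Courant problem (CC) asks, given $k\le m$, for a nonempty committee $W$ of size at most $k$ that minimizes the sum (*utilitarian*) or maximum (*egalitarian*) of the values $\rho(v,\mathrm{top}_v(W))$. Write
$$V_{ab}=\{v:a\succ_v b\},\qquad B_W(c)=\{v:\mathrm{top}_v(W)=c\}.$$
The nonempty sets $B_W(c)$ are the *blocks* of $W$.

A vertex set in a graph is *convex* if it contains every shortest path between its members. A profile is *single-crossing on a graph* with vertex set $V$ if every $V_{ab}$ is convex. Equivalently, it is single-crossing along every shortest path.

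A connected graph is *median* if for every three vertices there is exactly one vertex lying on a shortest path between each two of them. Examples are trees and their Cartesian products (written $\square$), including *grids*, which are products of paths. Median graphs are the natural setting for single-crossing preferences, because they are exactly the graphs underlying closed Condorcet domains [6].

### Best previous results

- CC is polynomial for single-peaked profiles (Betzler, Slinko and Uhlmann [1]) and for single-crossing profiles on a path (Skowron et al. [7]).
- Clearwater, Puppe and Slinko [2] studied single-crossing profiles on median graphs, and CC on trees. Constantinescu and Elkind [3] corrected the tree algorithm, obtaining time $O(nmk)$, and gave faster algorithms for paths.
- For two-dimensional grids, [3] **conjectured** that some optimal tiling by at most $k$ rectangles is *laminar*, that is, obtainable by recursive straight cuts. They gave a polynomial algorithm conditional on this conjecture, and an unconditional bicriteria approximation. The complexity on grids and on general median graphs remained open.
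- CC is NP-hard for group-separable profiles (Faliszewski, Karpov and Obraztsova [4]). This does not itself settle the median-graph problem, since completing such a profile to a median graph can require exponentially many voters.

I cite the literature from memory and know of no later resolution of these questions.

### New results

A *split* of a convex set is a partition into two nonempty convex sets. A partition of a convex set is *guillotine* if it has one part, or is the union of guillotine partitions of the two sides of a split. On two-dimensional grids these are the laminar tilings.

**Theorem 1.** A partition of a median graph is the block partition of some committee in some single-crossing profile if and only if it is guillotine. In particular, the conjecture of [3] holds.

**Theorem 2.** On an $n_1\times\dots\times n_d$ grid, both versions of CC can be solved with $O\big(n^2(m+k^2\sum_i n_i)\big)$ arithmetic operations. This is polynomial even when $d$ is part of the input. On any median graph with $N$ nonempty convex sets, they can be solved in time $N$ times a polynomial in the input size.

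Let $S_t$ be the star with $t$ leaves, $P_r$ the path on $r$ vertices, and $Q_r$ the $r$-dimensional cube.

**Theorem 3.** Both versions of CC are NP-hard for single-crossing profiles on the graphs $S_t\square P_r$, even with Borda misrepresentation.

**Theorem 4.** Let $\mathcal G$ be a class of products of trees, given by their factors and closed under contracting an edge of a factor. If $\mathcal G$ contains all $S_t\square P_r$, all $S_t\square S_r$, or all $S_t\square Q_r$, then both versions of CC are NP-hard on $\mathcal G$. Otherwise both are polynomial.

The last result needs no graph. A profile is *peak-pit* if every triple of candidates has a member that no voter ranks first among the three, or a member that no voter ranks last among the three.

**Theorem 5.** For peak-pit profiles, utilitarian CC can be solved with $O(m^3(n+k^2))$ arithmetic operations, and egalitarian CC with an extra logarithmic factor.

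Peak-pit profiles include all single-peaked profiles and all profiles single-crossing on a tree. Corollary 11 shows that, unless P = NP, they form the largest tractable class among the Condorcet restrictions defined on triples.

## 2. Preliminaries

We use these standard facts about a median graph $G$ (see Mulder [5]).

- **(M1)** $G$ is bipartite. Each edge $uv$ crosses exactly one split, whose sides are the vertices closer to $u$ and the vertices closer to $v$.
- **(M2)** Any two edges crossing the same split are joined by a sequence of edges in which consecutive edges are opposite sides of a 4-cycle.
- **(M3)** A nonempty convex set induces a median graph, and each of its splits is the restriction of a split of $G$.

The convex sets of a Cartesian product are the products of convex sets of its factors. In a grid they are boxes, splits are axis-parallel cuts, and (M1)–(M3) are immediate.

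In a single-crossing profile, each block
$$B_W(c)=\bigcap_{d\in W\setminus\{c\}}V_{cd}$$
is convex, and hence connected. This is the contiguous blocks property of [7], as extended in [2, 3].

An *assignment* is a map $\Phi:V\to C$, with cost computed from the values $\rho(v,\Phi(v))$. The committee $\Phi(V)$ costs no more than $\Phi$. Hence:

> **Assignment principle.** To solve CC, it suffices to optimize over any family of assignments that each use at most $k$ candidates, provided the family contains $v\mapsto\mathrm{top}_v(W)$ for some optimal $W$.

We write $\rho(X,c)=\sum_{v\in X}\rho(v,c)$.

## 3. Proof of Theorem 1

Convexity of the blocks is not enough: a pinwheel of five rectangles admits no straight cut. We find a cut by using the rankings below the top choices.

Fix a committee $W$ and restrict all rankings to $W$. For an edge $uv$, define:

- $I(uv)$, the graph on $W$ whose edges are the pairs on which $u$ and $v$ disagree;
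- $K(uv)$, the smallest nonempty set that is a prefix (top segment) of both rankings.

The set $K(uv)$ exists because $W$ is a common prefix and prefixes are nested. The voters $u,v$ lie in the same block exactly when $|K(uv)|=1$.

The first lemma is a familiar fact about inversion graphs of permutations.

**Lemma 6.** $K(uv)$ is the connected component of $I(uv)$ containing $\mathrm{top}_u(W)$. By symmetry, it is also the component containing $\mathrm{top}_v(W)$.

*Proof.* Let $Q$ be the component of $\mathrm{top}_u(W)$. No edge of $I(uv)$ leaves a common prefix, so $Q\subseteq K(uv)$.

Take $z\in W\setminus Q$. The two voters agree on every comparison between $z$ and a member of $Q$. If $ab$ is an edge within $Q$, then $a\succ_u z\succ_u b$ is impossible: it would give $a\succ_v z\succ_v b$, so the voters would agree on $ab$. As $Q$ is connected, $z$ lies above all of $Q$ or below all of $Q$. Since $Q$ contains $\mathrm{top}_u(W)$, it lies below, for both voters. Thus $Q$ is a common prefix, and $K(uv)\subseteq Q$. ∎

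**Lemma 7.** If $u,v,v',u'$ form a 4-cycle in this order, then $I(uv)=I(u'v')$.

*Proof.* Opposite corners are at distance two, so a convex set containing two opposite corners contains all four. Suppose $u\in V_{ab}$ and $v\in V_{ba}$. Neither set contains all four corners, so $v'\notin V_{ab}$ and $u'\notin V_{ba}$. Hence $u'$ and $v'$ disagree on $ab$. The converse is symmetric. ∎

**Block partitions are guillotine.** Suppose there are at least two blocks. Choose an edge $uv$ of $G$ that maximizes $|K(uv)|$, and put $K=K(uv)$. Some edge joins different blocks, so $|K|\ge2$.

Consider a 4-cycle $u,v,v',u'$, and let $z=\mathrm{top}_{u'}(W)$. We claim that $z\in K$. Otherwise $u$ ranks $z$ below all of $K$, while $u'$ ranks it above all of $K$. Then $z$ is adjacent to every member of $K$ in $I(uu')$. Lemma 6 gives $K(uu')\supseteq K\cup\{z\}$, contradicting maximality.

By Lemmas 6 and 7, $K$ is a component of $I(u'v')$. It contains $z$, so $K(u'v')=K$. In particular, $u'v'$ is also a maximizing edge, and the argument can be repeated from it.

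By (M2), every edge $e$ crossing the split of $uv$ therefore has $K(e)=K$. Each such edge joins different blocks. Since blocks are connected, no block meets both sides of the split. By (M3), each side is a median graph carrying a single-crossing profile, and induction on the number of vertices finishes this direction.

**Guillotine partitions are block partitions.** Fix a binary tree describing the recursive splits, and create one candidate for each leaf. By (M3), extend the split at each internal node to a split of $G$.

At every internal node, voter $v$ puts first the child lying on her side of the extended split. Reading the leaves in the resulting order gives her ranking. Two candidates are compared according to the split at their lowest common ancestor, so the profile is single-crossing. Moreover:

> (∗) For every node whose set contains $v$, the candidates below that node form a prefix of $v$'s ranking.

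In particular, each voter ranks the candidate of her own part first. The committee of all candidates thus has the required blocks.

**The conjecture.** A tiling by at most $k$ rectangles, each given one candidate, is an assignment. It therefore costs at least the CC optimum. The blocks of an optimal committee attain this cost and form a laminar tiling. ∎

## 4. Algorithms on median graphs

**Proof of Theorem 2.** We extend the dynamic program over laminar tilings from [3]. For a nonempty convex set $X$, let $F(X,j)$ be the least cost of a guillotine partition of $X$ into at most $j$ parts, each assigned one candidate. By definition,
$$F(X,j)=\min\Big\{\min_{c\in C}\rho(X,c),\ \min_{\substack{\{Y,Z\}\text{ split of }X\\1\le i<j}}\big(F(Y,i)+F(Z,j-i)\big)\Big\}.$$
By Theorem 1 and the assignment principle, $F(V,k)$ is the CC optimum. Backtracking yields a committee.

By (M1) and (M3), the splits of $X$ can be listed in polynomial time. Memoized recursion visits at most $Nk$ states, which proves the general bound.

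A grid has $\prod_i n_i(n_i+1)/2\le n^2$ boxes, each with fewer than $\sum_i n_i$ splits. Each split takes $O(k^2)$ operations. The $m$ values $\rho(X,c)$ of a non-singleton box are obtained by adding those of the two sides of one split. This gives the stated bound.

For egalitarian CC, replace sums of costs by maxima throughout. ∎

Theorem 4 needs one more algorithm.

**Lemma 8.** For fixed $h$, both versions of CC are polynomial on graphs $T\square H$, where $T$ is a tree and $H$ is a median graph with at most $h$ vertices.

*Proof.* Root $T$. An assignment $\Phi$ consists of one map $f_x:V(H)\to C$ for each node $x$ of $T$. Define
$$\nu(\Phi)=\sum_x\big|\operatorname{im}f_x\setminus\operatorname{im}f_{\mathrm{parent}(x)}\big|,$$
where the root's parent has empty image.

Every candidate used is counted at least once, so $\nu(\Phi)\ge|\Phi(V)|$. Equality holds for $\Phi(v)=\mathrm{top}_v(W)$, because each block projects to a subtree of $T$, which has a unique highest node. By the assignment principle, it suffices to minimize cost subject to $\nu\le k$.

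For each node $x$, map $f_x$, and budget $j\le k$, store the least cost on the subtree of $x$ when its proper descendants contribute at most $j$ to $\nu$. Merge the children one at a time, trying each map for the child and each division of the budget. There are at most $m^h$ maps per node, so this takes polynomial time. ∎

## 5. Hardness and the dichotomy

We reduce from Vertex Cover. The instance has vertex set $\{1,\dots,r\}$, edge set $E$ of size $M\ge1$, and budget $s$ with $1\le s\le r$.

### 5.1 A common construction

Let $H$ be a median graph, and let $S_t$ have center $0$ and leaves $1,\dots,t$. Voter $(i,h)$ of $S_t\square H$ lies in *row* $i$ and *column* $h$. The candidates are $c_1,\dots,c_t$ together with some disjoint *groups*. We will specify:

- a single-crossing profile on $H$ in which the columns rank the groups;
- for each row, an order within each group, such that each pair is reversed relative to row $0$ in at most one row.

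Voter $(i,h)$ ranks $c_i$ first if $i\ne0$. Next come the groups, in the order of column $h$, each ordered internally according to row $i$. The remaining $c_j$ come last, by increasing index.

This profile is single-crossing on $S_t\square H$. A pair from different groups is unanimous or is decided by a split of $H$. Every other pair is unanimous or is reversed in exactly one leaf row. In particular, $c_j$ beats a group member, or a candidate $c_i$ with $i<j$, exactly in row $j$. A leaf row and its complement are both convex.

### 5.2 Egalitarian hardness

**Lemma 9.** Given any median graph $H$ with at least $M$ vertices, one can construct in polynomial time a single-crossing profile on $S_r\square H$ with the following property. A vertex cover of size at most $s$ exists if and only if some committee of size at most $|V(H)|+s$ meets every voter's top three.

*Proof.* Choose a surjection $h\mapsto e(h)$ from $V(H)$ to $E$. For each $h$, create a group $A_h=\{a_h,b_h,p_h,q_h\}$. The partition of $H$ into singletons is guillotine by (M1) and (M3). Section 3 therefore constructs a profile on $H$ in which column $h$ ranks $A_h$ first.

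For $e(h)=\{i,j\}$ with $i<j$, order $A_h$ as follows, omitting the subscript $h$.

| Row | Order | Reversed pairs | Top three in column $h$ |
|---|---|---|---|
| $0$ | $a\,b\,p\,q$ | none | $a,b,p$ |
| $i$ | $a\,p\,b\,q$ | $bp$ | $c_i,a,p$ |
| $j$ | $b\,q\,a\,p$ | $ab,aq,pq$ | $c_j,b,q$ |
| any other $\ell$ | $a\,b\,p\,q$ | none | $c_\ell,a,b$ |

No pair is reversed twice, so Section 5.1 applies.

Given a cover $U$, select $c_i$ for all $i\in U$. For each $h$ with $e(h)=\{i,j\}$, $i<j$, select $a_h$ if $j\in U$. Otherwise $i\in U$, and we select $b_h$. By the table, every top three is met.

Conversely, let $W$ meet every top three, and put $U=\{i:c_i\in W\}$. Row $0$ forces a member of each $A_h$ into $W$. If $U$ misses $e(h)$, rows $i$ and $j$ force two members. Hence
$$|W|\ge |V(H)|+|U|+\#\{\text{edges missed by }U\}.$$
Adding one endpoint of each missed edge to $U$ gives a cover of size at most $|W|-|V(H)|$. ∎

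Meeting every top three means having egalitarian Borda cost at most $2$. Taking $H=P_M$ proves the egalitarian half of Theorem 3.

### 5.3 Utilitarian Borda hardness

Set
$$k=M+s+1,\qquad t=(r+k)(8M+5)+1,\qquad H=P_{4t}.$$
Create a group $\{z\}$. For each edge $e$ and endpoint $i\in e$, create a group $A_{e,i}=\{a_{e,i},b_{e,i}\}$. Only row $i$ prefers $b_{e,i}$ to $a_{e,i}$.

Give each edge $e=\{i,j\}$ its own pair of adjacent columns among the first $2M$. One column begins $A_{e,i},A_{e,j}$, and the other begins $A_{e,j},A_{e,i}$. The remaining $4t-2M\ge5$ columns begin with $\{z\}$. Such a profile on $H$ exists by (∗): first separate the column pairs and the final interval, then split each pair.

Call a committee *standard* if it consists of $z$, exactly one candidate $a_{e,i}$ for each edge $e$, and exactly $s$ candidates $c_i$. For any committee $W$, put $U=\{i:c_i\in W\}$. Define
$$\beta=2M(t+1-s)+4t(t-s).$$

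**Standard committees.** Row $0$ costs $2M$, and rows in $U$ cost zero. Any other leaf row $i$ costs $4t+2M+2\,\#\{e:a_{e,i}\in W\}$. The total is
$$\beta+2\,\#\{(e,i):a_{e,i}\in W,\ i\notin U\}.$$
So a standard committee of cost at most $\beta$ exists exactly when there is a vertex cover of size at most $s$.

**Other committees.** Let $|W|\le k$, and let $w_e$ count the members of $W$ among the four candidates of edge $e$. Define
$$R_e=\begin{cases}8&\text{if }w_e=0,\\2&\text{if }w_e=1\text{ and the member is an }a\text{-candidate},\\4&\text{if }w_e=1\text{ and the member is a }b\text{-candidate},\\0&\text{if }w_e\ge2.\end{cases}$$
Let $R_z=0$ if $z\in W$, and $R_z=5$ otherwise. Put $R=R_z+\sum_eR_e$, so that $R\le8M+5$.

Every leaf row outside $U$ costs at least $4t$, since none of its voters gets her first choice. If its index exceeds $r$, it costs at least $4t+R$: the two columns of $e$ add at least $R_e$, and the $z$-columns add at least $R_z$. There are at least $t-r-k$ rows of this second kind. Therefore
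$$\mathrm{cost}(W)\ge4t(t-|U|)+(t-r-k)R>4t^2+t(R-4|U|)-t.\tag{1}$$

For each edge, $R_e+4w_e\ge6$, with equality only for a single $a$-candidate. Also $R_z+4|W\cap\{z\}|\ge4$, with equality only if $z\in W$. Summing gives
$$R-4|U|\ge6M+4-4|W|\ge2M-4s,$$
with equality throughout only if $W$ is standard.

For nonstandard $W$, integrality gives $R-4|U|\ge 2M-4s+1$. By (1) and $s\ge1$,
$$\mathrm{cost}(W)>4t^2+t(2M-4s)\ge\beta.$$
Thus the optimum is at most $\beta$ exactly when the required cover exists. This completes the proof of Theorem 3. ∎

### 5.4 Proof of Theorem 4

For hardness, apply Lemma 9 with $H$ a path, star or cube having between $M$ and $2M$ vertices. Let $\rho$ be $0$ on each voter's top three and $1$ elsewhere. For either objective, it is then NP-hard to decide whether the optimum is zero.

Now suppose $\mathcal G$ omits a member of each of the three families. By closure under contraction, there is a constant $t\ge3$ such that $\mathcal G$ contains none of $S_t\square P_t$, $S_t\square S_t$ and $S_t\square Q_t$. Take $G\in\mathcal G$.

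*Case 1: every factor has at most $t$ leaves.* A subtree of a factor is then the convex hull of at most $t$ vertices. A factor with $n_i$ vertices thus has at most $n_i^t$ subtrees. So $G$ has at most $n^t$ nonempty convex sets, and Theorem 2 applies.

*Case 2: $G=T\square H$, where the tree $T$ has more than $t$ leaves.* Then $T$ contracts to $S_t$, so $H$ contracts to none of $Q_t$, $S_t$ and $P_t$. Hence $H$ has fewer than $t$ nontrivial factors, each with fewer than $t$ leaves and no $t$-vertex path. Each such factor has at most $t^2$ vertices. Thus $|V(H)|\le t^{2t}$, and Lemma 8 applies. ∎

## 6. Peak-pit profiles

The proof in [7] removes the committee member that the first voter likes least, after showing that its block is a suffix of the voters. An analogue of this step holds in every peak-pit profile.

Fix any voter $v_1$, and name the candidates $1,\dots,m$ from her best to her worst. Let $\mathcal L_p$ be the family of nonempty sets $V_{cp}$ with $c>p$.

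**Lemma 10.** In a peak-pit profile:

(a) Any two members of $\mathcal L_p$ are nested or disjoint.

(b) Suppose $|W|\ge2$ and every member of $W$ represents some voter. Let $c=\max W$ and $W'=W\setminus\{c\}$. Then some $p\in W'$ satisfies $B_W(c)=V_{cp}\subseteq B_{W'}(p)$.

*Proof.* (a) Suppose $V_{cp}$ and $V_{dp}$ intersect and neither contains the other. On $\{c,d,p\}$, the rankings $c\succ p\succ d$ and $d\succ p\succ c$ both occur, and some voter ranks $p$ last. Also $v_1$ ranks $p$ first. So each of the three candidates occurs both first and last, a contradiction.

(b) Choose $u\in B_W(c)$ and put $p=\mathrm{top}_u(W')$. Suppose some $v\in V_{cp}$ prefers a candidate $d\in W'$ to $p$. In the triple $\{c,d,p\}$, each candidate occurs first, because each represents some voter. Each also occurs last: $c$ for $v_1$, $d$ for $u$, and $p$ for $v$. This is a contradiction.

Hence $V_{cp}\subseteq B_{W'}(p)$, which implies $V_{cp}\subseteq B_W(c)$. The inclusion $B_W(c)\subseteq V_{cp}$ is immediate. ∎

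**Proof of Theorem 5.** A *scheme* is a rooted tree whose nodes carry candidate labels, possibly repeated, and nonempty *regions* of voters, subject to three rules.

1. The root has region $V$.
2. A child of a node labeled $p$ has a label $c>p$ and region $V_{cp}$.
3. The regions of a node's children are pairwise disjoint subsets of its own region.

A scheme assigns each voter the label of the deepest node whose region contains her. Give an edge from label $p$ to label $c$ the *gain*
$$g(c,p)=\rho(V_{cp},p)-\rho(V_{cp},c).$$
The nodes containing a given voter form a path from the root. By telescoping along these paths, the assignment costs $\rho(V,\text{root label})$ minus the total gain.

Take an optimal committee, discard members who represent nobody, and insert the rest in increasing order. At every stage, each member inserted so far represents some voter. By Lemma 10(b), each new member $c$ after the first takes exactly a set $V_{cp}$ from the current block of one earlier member $p$. Making $c$ a child of $p$ builds a scheme that realizes the optimal assignment. By the assignment principle, it suffices to optimize over schemes with at most $k$ nodes.

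For each candidate $p$, consider the at most $m$ sets
$$Y\in\mathcal L_p\cup\{V\}\cup\{V_{pq}:q<p\}.$$
Let $D(p,Y,j)$ be the largest gain obtainable by attaching at most $j$ descendants to a node labeled $p$, following rules 2 and 3 with $Y$ as that node's region. Then $D(p,Y,0)=0$.

Let $Y_1,\dots,Y_\ell$ be the maximal sets among the members of $\mathcal L_p$ properly contained in $Y$. They are disjoint by Lemma 10(a). For $j\ge1$,
$$D(p,Y,j)=\max\Big\{\max_{\substack{c>p\\V_{cp}=Y\ne\emptyset}}\big(g(c,p)+D(c,Y,j-1)\big),\ \max_{j_1+\dots+j_\ell\le j}\sum_iD(p,Y_i,j_i)\Big\},$$
where an empty sum is zero. Indeed, a child with region $Y$ must be the only child, which gives the first term. Otherwise each child's region lies in exactly one $Y_i$, which gives the second. Conversely, every option in the recurrence describes a valid attachment.

Evaluate the table by decreasing $p$, and for fixed $p$ by increasing $|Y|$. The optimum is
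$$\min_p\big(\rho(V,p)-D(p,V,k-1)\big).$$
The sets, gains and required containments take $O(nm^3)$ operations. There are at most $m^2$ pairs $(p,Y)$. For each, merging the tables of the $Y_i$ one at a time takes $O(mk^2)$ operations.

For egalitarian CC we use the standard threshold reduction. Binary-search over the $nm$ values of $\rho$. For a threshold $\theta$, replace values at most $\theta$ by $0$ and all others by $1$, and test whether the utilitarian optimum is zero. ∎

### The reach of Theorem 5

Consider a minimal set of rankings of three candidates in which every candidate occurs both first and last. Up to renaming, it is
$$\mathsf C=\{abc,bca,cab\}\qquad\text{or}\qquad\mathsf N=\{abc,acb,bca,cba\}.$$
To see this, identify a ranking with its (first, last) pair. The six rankings become the edges of a 6-cycle, namely $K_{3,3}$ minus a perfect matching. A minimal edge cover of this cycle is a perfect matching or two disjoint two-edge paths. These give $\mathsf C$ and $\mathsf N$, respectively. So a profile is peak-pit exactly when no triple exhibits either pattern.

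Single-peaked profiles are peak-pit, because the middle candidate of a triple on the axis is never last.

Profiles single-crossing on a tree are also peak-pit. Pattern $\mathsf C$ would put the median of three voters in $V_{ab}\cap V_{bc}\cap V_{ca}=\emptyset$. Pattern $\mathsf N$ would make all four intersections of the splits $\{V_{ab},V_{ba}\}$ and $\{V_{bc},V_{cb}\}$ nonempty, which is impossible in a tree.

Finally, define a *Condorcet triple restriction* to be a family $\mathcal F$ of sets of rankings of three candidates that is closed under renaming and taking subsets, and excludes the Condorcet cycle $\mathsf C$. A profile *obeys* $\mathcal F$ if the set of rankings it induces on every triple belongs to $\mathcal F$.

**Corollary 11.** On profiles obeying a Condorcet triple restriction $\mathcal F$, both versions of CC are polynomial if $\mathsf N\notin\mathcal F$, and NP-hard otherwise.

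*Proof.* If $\mathsf N\notin\mathcal F$, every such profile is peak-pit, and Theorem 5 applies.

The hard case is essentially the group-separable hardness of [4], and we include a short proof. Given a Vertex Cover instance, use its vertices as candidates. For each edge $\{i,j\}$ with $i<j$, create a voter who ranks $j$ first, $i$ second, and the rest in increasing order. The largest member of a triple is never in the middle, so the profile obeys $\mathcal F$. Let $\rho$ be $0$ on the top two positions and $1$ elsewhere. The committees of cost zero are exactly the vertex covers. ∎

## References

1. N. Betzler, A. Slinko, J. Uhlmann. On the computation of fully proportional representation. *Journal of Artificial Intelligence Research*, 2013.
2. A. Clearwater, C. Puppe, A. Slinko. Generalizing the single-crossing property on lines and trees to intermediate preferences on median graphs. *IJCAI*, 2015.
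3. A. Constantinescu, E. Elkind. Proportional representation under single-crossing preferences revisited. *AAAI*, 2021.
4. P. Faliszewski, A. Karpov, S. Obraztsova. The complexity of election problems with group-separable preferences. *Autonomous Agents and Multi-Agent Systems*, 2022.
5. H. M. Mulder. *The Interval Function of a Graph*. Mathematical Centre Tracts 132, 1980.
6. C. Puppe, A. Slinko. Condorcet domains, median graphs and the single-crossing property. *Economic Theory*, 2019.
7. P. Skowron, L. Yu, P. Faliszewski, E. Elkind. The complexity of fully proportional representation for single-crossing electorates. arXiv, 2013; *Theoretical Computer Science*, 2015.
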